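# The structure of 5-holed and 6-holed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is ℓ-holed if all its induced cycles of length at least four have length ℓ. Cook, Horsfield, Preissmann, Robin, Seymour, Sintiari, Trotignon and Vušković described these graphs for ℓ ≥ 7 and left ℓ = 4, 5, 6 open. We give a construction that generates exactly the ℓ-holed graphs for ℓ = 5 and ℓ = 6. This completes the description for all ℓ ≥ 5.

## 1. Introduction

A *hole* is an induced cycle of length at least four. Cook et al. [3] proved that, for ℓ ≥ 7, a graph with no clique cutset and no universal vertex is ℓ-holed if and only if it is a blow-up of an ℓ-cycle or of an "ℓ-framework". An equivalent description appears in [5].

For ℓ = 5 and 6, the previous results concern subclasses.

- Boncompagni, Penev and Vušković [1] cover the graphs with no theta, pyramid or prism.
- Penev [7] describes the 2P₃-free 5-holed graphs without simplicial vertices.
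- The decomposition theorem of Cameron, Huang, Penev and Sivaraman [2] covers the P₇-free 6-holed graphs.

In their 2026 work on colouring P₇-free 5-holed graphs, Huang, Zhou and Chang [6] note that no structure theorem for 5-holed graphs is available.

We settle both cases with no additional hypothesis. The new phenomenon is that a vertex can be adjacent to a whole hole without being universal, even when there is no clique cutset. One operation, which we call *grafting*, accounts for this.

**Theorem 1.** Let ℓ ∈ {5,6}.

**(a)** Every ℓ-basic graph is ℓ-holed. Grafting an ℓ-strip onto an ℓ-holed graph gives an ℓ-holed graph.

**(b)** Let G be a non-null ℓ-holed graph with no clique cutset and no universal vertex. If no vertex is adjacent to all vertices of a hole, then G is ℓ-basic. Otherwise, G is obtained by grafting an ℓ-strip onto an ℓ-holed graph with fewer vertices.

By induction, *the non-null ℓ-holed graphs are exactly the graphs built from K₁ and the ℓ-basic graphs by gluing along cliques, adding universal vertices, and grafting.*

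Section 2 gives the definitions. The basic graphs are counterparts of the blow-ups in [3], and their ingredients come from that paper: half-graphs, laminar families, threshold graphs and a tree condition. We do not use the main theorem of [3]. Our main tool is Proposition 6, which shows that in the absence of clique cutsets the non-neighbours of any vertex induce a connected graph. We do not treat ℓ = 4.

A family of sets is *laminar* if any two members are nested or disjoint. We use two published results.

**(T1)** [4] Every non-null graph with no induced P₄, C₄ or 2K₂ has a universal or an isolated vertex.

**(T2)** [3, 11.1] Take a bipartite graph with parts A₁∪A₂ and J ≠ ∅. Suppose that for i = 1, 2 the neighbourhoods of the vertices of Aᵢ are nonempty and form a laminar family. If every hole has length four, then there is a tree on J in which all these neighbourhoods induce subtrees.

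**Conventions.** Graphs are finite and simple, and we identify vertex sets with the subgraphs they induce. All paths are induced. A path *through* S has its interior in S. Two disjoint sets are *complete* if all edges between them are present, and *anticomplete* if none are. The empty set is a clique. A *wheel* is a hole together with a vertex complete to it.

## 2. The constructions

A *bar* is a pair (X,Y) of disjoint nonempty linearly ordered cliques such that the neighbours of each vertex in the other clique form a nonempty initial segment. An edge between X and Y is a *bar edge*.

Let L₁,…,L_s be nonempty, pairwise anticomplete, ordered cliques with union L. A *canopy* over them is a set A of further vertices, each t ∈ A having a nonempty neighbourhood σ(t) in L, such that:

- each σ(t) meets each Lᵢ in a possibly empty initial segment;
- the sets σ(t) form a laminar family, with repetitions allowed;
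- distinct t,t′ ∈ A are adjacent exactly when σ(t)∩σ(t′) ≠ ∅.

In the next two definitions, sets are disjoint unless stated otherwise, and there are no unspecified edges.

**5-basic graphs.** Take a nonempty ordered clique C and bars (X₁,Y₁),…,(X_n,Y_n), with n ≥ 1. Partition {1,…,n−1} into possibly empty sets J_A and J_B.

- Take a canopy A over C and the cliques Xᵢ with i ∉ J_A. For each i ∈ J_A, require Xᵢ ⊆ A, with σ(t) = ⋃{X_j : j > i, j ∉ J_A} for all t ∈ Xᵢ.
- Take a canopy B over C and the cliques Yᵢ with i ∉ J_B. For each i ∈ J_B, require Yᵢ ⊆ B, with σ(t) = ⋃{Y_j : j > i, j ∉ J_B} for all t ∈ Yᵢ.

**6-basic graphs.** Take bars (X₁,Y₁),…,(X_k,Y_k), with k ≥ 2, and a tree on {1,…,k}. Take a canopy A over the Xᵢ and a canopy B over the Yᵢ. For each t ∈ A∪B, require that the set J(t) of indices of bars meeting σ(t) induces a subtree.

Now add nonempty ordered cliques M₁,…,M_h, with h ≥ 0. Each M_j has an integer e_j ∈ {1,…,k−1} and nonempty sets A_j ⊆ A and B_j ⊆ B such that:

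- σ(t) = X₁∪…∪X_{e_j} for t ∈ A_j, and σ(t) = Y_{e_j+1}∪…∪Y_k for t ∈ B_j;
- each vertex of A_j∪B_j is adjacent to a nonempty initial segment of M_j;
- each vertex of M_j has neighbours in both A_j and B_j.

**Strips.** An *ℓ-strip* (K,P,Q) is a graph K with nonempty anticomplete cliques P and Q that becomes ℓ-basic when we add a path p₁…p_{ℓ−3}, make p₁ complete to P, and make p_{ℓ−3} complete to Q. Thus strips are obtained by deleting such a path from a basic graph.

**Grafting.** Let (K,P,Q) be an ℓ-strip. Let W ⊆ K∖(P∪Q) be a possibly empty set such that P∪W is a clique and each vertex of W has a neighbour in Q.

Let H be a graph with H∩K = P∪W whose vertex set is partitioned into P, W, Z, O and {q,r}. Suppose that N_H(r) = P∪W∪Z∪{q}, and that the nonadjacent pairs in this set are exactly the pairs qu with u ∈ P.

Put O(t) = N_H(t)∩O for t ∈ H, and O(t) = ∅ for t ∈ K∖(P∪W∪Q). Require that O(x) ⊆ O(t) in each of the following cases:

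- **(G1)** x,t ∈ P and N_K[t] ⊄ N_K[x];
- **(G2)** x ∈ W, t ∈ N_K(x)∖Q and N_K[t] ⊄ N_K[x];
- **(G3)** x ∈ W and t ∈ P;
- **(G4)** x ∈ W, t ∈ Z and O(q) ⊄ O(t).

To *graft* K onto H, take the union of K and H−{q,r}, make Z complete to K, and make O(q) complete to Q.

**Grafting is needed.** Take a pyramid (for ℓ = 5) or a prism (for ℓ = 6) whose three paths have length two. Add a vertex adjacent to exactly the vertices of one hole. The result is ℓ-holed and has no clique cutset or universal vertex. It is not basic, by Lemma 2.

## 3. Proof of Theorem 1(a)

**Lemma 2.** Every ℓ-basic graph is ℓ-holed and wheel-free.

*Proof.* Call a canopy together with the cliques it lies over a *side*. Let Γ be a hole. Closed neighbourhoods are nested within each of Xᵢ, Yᵢ, C and M_j, so Γ has at most one vertex in each of these cliques. Its intersection with either side is therefore the intersection graph of a laminar family, where a vertex x under the canopy is represented by {x}. Such a graph has no hole and no path of length three.

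A *crossing* of Γ is a bar edge of Γ, or a vertex of Γ in C or in some M_j. Such a vertex has one Γ-neighbour in A and one in B, because its neighbours in each form a clique. Hence Γ has a positive even number of crossings. They are joined by paths of length one or two, lying alternately in the two sides.

Let ℓ = 5. For i < j, either Xᵢ is complete to X_j and Yᵢ is anticomplete to Y_j, or the reverse holds. Which one holds depends only on i. If Γ had three bar edges, an end of the one with least index would have degree three in Γ. So there are exactly two crossings. Whether they are two bar edges, or a bar edge and a vertex of C, the length of Γ is five.

Let ℓ = 6. The sets ⋃A_j and ⋃B_j are cliques, so if Γ has two vertices in ⋃M_j, it has length six. Suppose it has exactly one, with neighbours α and β. Every bar edge has an end adjacent to exactly one of α and β, so Γ has at most two bar edges. By parity it has one, and its length is six.

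Otherwise the crossings are 2r bar edges and Γ has length 6r. The r vertices of Γ∩A pair up the 2r indices, and their sets J(t) are disjoint. So this pairing is realized by disjoint paths of the tree. The same holds for Γ∩B. An edge set in a tree is determined by its odd-degree vertices, so the two pairings coincide (compare [3, 2.1]). Thus r = 1.

Finally, a vertex complete to Γ would lie in the bar or clique of each crossing, which is impossible. ∎

**Lemma 3.** Grafting an ℓ-strip onto an ℓ-holed graph H gives an ℓ-holed graph.

*Proof.* By Lemma 2, K is ℓ-holed, and every path of K from P to Q with no other vertex in P∪Q has length two. Let Γ be a hole of the new graph. If Γ misses O, then it lies in K, because each vertex of Z is universal in K∪Z. So assume that Γ meets O.

Suppose Γ contains some z ∈ Z. Every vertex of Γ∩K is a neighbour of z and has its other Γ-neighbour in O, so it lies in P∪W∪Q. If Γ misses Q, it lies in H. Otherwise Γ∩Q = {w}. The other Γ-neighbour of w shows that O(q) ⊄ O(z), so Γ misses W by (G4). Replacing w by q gives a hole of H.

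Now suppose Γ misses Z. The components of Γ∩K are paths with ends in P∪W∪Q. If no end is in Q, then Γ ⊆ H, since P∪W is a clique. Otherwise some end w lies in Q. Its Γ-neighbour in O is complete to Q, so Γ∩Q = {w}. Let L be the component containing w.

Suppose L has another end x ∈ P∪W. Then L = Γ∩K. Let t be the neighbour of x in L. The other Γ-neighbour of x lies in O(x) and is not adjacent to t.

- If x ∈ W, then (G2) forces t = w. Replacing w by q gives a hole of H.
- If x ∈ P, then (G1) forces t ∉ P, so L has length two. Replacing L by x r q gives a hole of H.

Finally, suppose L = {w}. If Γ misses W, replace w by q. Otherwise (G3) shows that Γ misses P, and Γ−K consists of two anticomplete paths. Both contain a neighbour of q. By (G3), both contain a neighbour of any fixed u ∈ P. So H has two u–q paths through O with anticomplete interiors. Each forms a hole with r and so has length ℓ−2. Together they form a hole of length 2ℓ−4 ≠ ℓ, a contradiction. ∎

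## 4. Ears and connectivity

From now on, ℓ ∈ {5,6} and the graphs under study are ℓ-holed. An *atom* is a noncomplete graph with no clique cutset. We use three facts throughout.

**(F1)** A vertex outside a hole is either complete to it, or its neighbours on it form a path with at most three vertices. Indeed, if it has two nonadjacent neighbours on the hole, each arc between consecutive neighbours has length 1 or ℓ−2.

**(F2)** The common neighbours of two nonadjacent vertices form a clique. Adjacent vertices have nested neighbourhoods in any clique avoiding them. Both statements hold because there is no 4-hole.

**(F3)** In an atom G, if D ≠ ∅ and G−D is not a clique, then N(D) is not a clique. Also, every non-universal vertex u lies on a hole, since a component of G−N[u] has two nonadjacent neighbours.

Let K be an induced atom of a graph G. An *ear* of K is a minimal connected set F ⊆ G−K whose neighbourhood N_K(F) in K is not a clique. It is the interior p₁…p_n of a path between two nonadjacent vertices of K.

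The graph K∪F is again an atom. After deleting a clique, the rest of K is connected, and each remaining vertex of F reaches it along that path. If G is an atom and K ≠ G, then K has an ear by (F3). An ear is *long* if n ≥ 2.

A *terminal triple* (P,Q,I) consists of disjoint sets such that P and Q are nonempty and anticomplete, and P∪I and Q∪I are cliques. A *link* is a path from P to Q whose interior avoids P∪Q∪I.

**Lemma 4.** Let F = p₁…p_n be a long ear of K. There is a terminal triple (P,Q,I) in K such that I is complete to F, and the remaining edges between F and K are exactly those from p₁ to P and from p_n to Q. There is a link in K, and every link in K has length ℓ−n−1.

*Proof.* By minimality, N₁ = N_K(F−p_n) and N₂ = N_K(F−p₁) are cliques. Put I = N₁∩N₂, P = N₁∖I and Q = N₂∖I. Two cliques cannot cover a hole of K, so K−(N₁∪N₂) has a component. By (F3), it has nonadjacent neighbours u ∈ P and w ∈ Q. A u–w path through this component forms a hole with F, so n+3 ≤ ℓ.

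An edge between P and Q would give a hole of length n+2, so there is none. A vertex of I is adjacent to u, w and a vertex of F, so it is complete to F by (F1). Finally, every link forms a hole with F. ∎

Call an ear *full* if n = ℓ−3, that is, if it is long and its links have length two. For ℓ = 5, every long ear is full.

**Lemma 5.** Let (P,Q,I) be a terminal triple in an atom K. Let R be a union of components of K−(P∪Q∪I) such that every link through R has length two. Let M be the set of vertices of R with neighbours in both P and Q. For m ∈ M, write P(m) and Q(m) for these neighbourhoods.

**(a)** If m,m′ ∈ M are adjacent, then P(m)∪Q(m) and P(m′)∪Q(m′) are nested. If they are nonadjacent and ℓ = 6, these sets are disjoint. If they are nonadjacent and ℓ = 5, their neighbourhoods are nested in one of P,Q and disjoint in the other.

**(b)** If K is wheel-free, every component of M is a clique.

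**(c)** If E is a component of R−M, then ℓ = 5. Moreover, possibly after exchanging P and Q, we have N(E) ⊆ P∪M∪I, the set N_M(E) is not a clique, and N_P(E) is nonempty and complete to N_M(E).

*Proof.* (a) For adjacent m and m′, incomparable neighbourhoods give a 4-hole or a link of length three. For nonadjacent m and m′, every m–m′ path through P or through Q has length two or three. One path of each kind together form a hole. The claims follow.

(b) Suppose m m′ m″ is a path in M. By (a), we may assume Q(m) and Q(m″) are disjoint, so both lie in Q(m′). Then m′ has four neighbours on a hole formed by m–m″ paths through P and through Q. By (F1), this gives a wheel.

(c) By (F2), I is complete to M. No link meets E, so we may assume E has no neighbour in Q. If u ∈ N_P(E) and m ∈ N_M(E) were nonadjacent, a u–m path through E would extend to a link. Thus N_P(E) is complete to N_M(E). By (F3), there are nonadjacent m,m′ ∈ N_M(E).

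If N_P(E) ≠ ∅, then ℓ = 5 by (a), and we are done. Otherwise, an m–m′ path L through E forms a hole with each m–m′ path through P or through Q. Those paths therefore have equal lengths, so ℓ = 6. By (a), adding a vertex of P(m) and a vertex of Q(m′) to L gives a link, a contradiction. ∎

For a full ear of K, we always apply Lemma 5 with R = K−(P∪Q∪I).

**Proposition 6.** Let K be an atom.

**(a)** For every u ∈ K, the graph K−N[u] is connected or empty.

**(b)** If K has a full ear, with triple (P,Q,I), in some ℓ-holed graph, then every vertex of K complete to P∪Q is universal in K.

*Proof.* We use induction on |K|, proving (a) before (b).

(a) We may assume that u lies on a hole. Let K′ ⊆ K be a maximal atom containing this hole such that K′−N[u] is connected. Suppose K′ ≠ K, and let F ⊆ K be an ear of K′. We show that (K′∪F)−N[u] is connected, contradicting maximality.

If F = {v} and v is not adjacent to u, then v has a neighbour in K′−N[u] by (F2). Now let F be long, with triple (P′,Q′,I′). If u ∈ I′, then F ⊆ N(u). If u ∈ P′, then F−N[u] is connected and has neighbours in Q′ ⊆ K′−N[u]. The case u ∈ Q′ is symmetric.

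Otherwise u is anticomplete to F, and we are done unless u is complete to P′∪Q′. In that case F is full. Statement (b) for K′ then makes u universal in K′, although it lies on a hole of K′.

(b) Let u be complete to P∪Q, and suppose D = K−N[u] is nonempty. By (F2), I∪M ⊆ N[u]. By (a), D lies in one component E of R−M, which we may assume is as in Lemma 5(c). Take p ∈ N_P(E). Since N(E) ⊆ N[p] and p is anticomplete to Q, statement (a) gives E ⊆ N(p).

Choose nonadjacent m,m′ ∈ N_M(E), and take w ∈ Q(m) and w′ ∈ Q(m′). Then Γ = m p m′ w′ w is a hole, and u is complete to it. Let K′ be a maximal atom with Γ∪{u} ⊆ K′ ⊆ N_K[u]. Let F ⊆ K be an ear of K′.

By maximality, F ⊄ N(u). So F is long by (F2), say with triple (P′,Q′,I′), and u ∉ I′. Also u ∉ P′∪Q′, because u is universal in K′. Hence F ⊆ D ⊆ N(p), and so p ∈ I′. As ℓ = 5, the ear F is full. Statement (b) for K′ makes p universal in K′, contradicting p ∈ Γ. ∎

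**Lemma 7.** Let K be a wheel-free atom with a full ear, and use the notation of Lemma 5. Then I = ∅, and the following hold.

**(a)** K−M has exactly two components, A ⊇ P and B ⊇ Q.

**(b)** Every hole of K has exactly two vertices in M. They divide it into a path through A and a path through B, each of length two or three. The interior of such a path of length three is called a *base*, and lies in P or in Q. The middle vertex of such a path of length two is called the *apex*. It either lies in P∪Q or can be replaced in the hole by a vertex of P∪Q.

**(c)** If ℓ = 5, the components of M can be numbered M₁,…,M_k, with k ≥ 2, so that each j ≥ 2 is a P-index or a Q-index. Here j is a *P-index* if P(m)∩P(m′) ≠ ∅ and Q(m)∩Q(m′) = ∅ for all m ∈ M_j and m′ ∈ M₁∪…∪M_{j−1}. A *Q-index* is defined symmetrically.

*Proof.* A wheel-free atom has no universal vertex, so I = ∅ by Proposition 6(b). Statement (a) follows from Lemma 5(c).

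(b) Suppose a hole contains a vertex t of a component E as in Lemma 5(c). Take p ∈ N_P(E). As in the last proof, E∪N(E) ⊆ N[p]. So p is not on the hole, and by (F1) its neighbours there are exactly t and the two neighbours of t. These two are therefore outside E. Being nonadjacent, both lie in M. We may replace t by p.

It remains to consider holes in P∪M∪Q. By Lemma 5(a,b), such a hole has at most one vertex in each component of M. Each of these vertices thus has one neighbour on the hole in P and one in Q. Since P and Q are anticomplete cliques, (b) follows.

(c) By (b), M has at least two components. In each component choose a vertex mᵢ with smallest neighbourhood in P∪Q. By Lemma 5(a), the families (P(mᵢ)) and (Q(mᵢ)) are laminar, and their intersection graphs are complementary. On any set of indices, one of these two graphs is connected, and a largest set in that family meets all the others. Number its index last and repeat. The assertion for arbitrary m and m′ follows from Lemma 5(a). ∎

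For ℓ = 6, a *prism* consists of two triangles a₁a₂a₃ and b₁b₂b₃ and three paths aᵢcᵢbᵢ. The cᵢ are its *middle* vertices.

**Lemma 8.** Let ℓ = 6.

**(a)** Two induced prisms containing the same hole Γ have the same middle vertices on Γ.

**(b)** In a wheel-free graph, let Γ be a hole of an induced prism, and let v ∉ Γ be adjacent to three consecutive vertices of Γ. Replacing the second of these by v gives an induced prism.

*Proof.* (a) Suppose not. Write Γ = v₁…v₆, and let the third paths be p₁p₂p₃ and p₁′p₂′p₃′. We may assume that the neighbourhoods of p₁, p₃, p₁′, p₃′ in Γ are {v₁,v₂}, {v₄,v₅}, {v₂,v₃}, {v₅,v₆}, respectively.

An edge p₁p₁′ or p₃p₃′ gives a 7-hole. An edge p₁p₃′ or p₃p₁′ gives a 4-hole. Any other edge or common vertex between the two paths gives a 4- or 5-hole containing v₂ or v₅. So v₂ p₁ p₂ p₃ v₅ p₃′ p₂′ p₁′ is an 8-hole, a contradiction.

(b) Let Γ consist of paths 1 and 2, and let Γ′ consist of paths 1 and 3. Apply (F1) to both holes. If v is adjacent to a₁,c₁,b₁, it has no other neighbour in the prism. If v is adjacent to c₁,a₁,a₂, its only other possible neighbour is a₃. This edge is present, since otherwise v c₁ b₁ b₃ c₃ a₃ a₂ is a 7-hole. The other cases are symmetric. ∎

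## 5. Bars and canopies

In Sections 5–7, G is a wheel-free atom, so every vertex lies on a hole.

Call (a,b) a *pair* if a and b are the ends of a three-edge subpath of a hole. Put C = N(a)∩N(b). If ℓ = 6, then C = ∅ by (F1). If ℓ = 5, then C is a nonempty clique.

The interior of any path a x y b is complete or anticomplete to C, since otherwise there is a 4-hole or a wheel. Let X and Y be the sets of second and third vertices of those paths a x y b whose interiors are anticomplete to C. The union of the holes containing both a and b is

U(a,b) = {a,b}∪C∪X∪Y.

Let (Xᵢ,Yᵢ) be the components of the bipartite graph formed by the edges between X and Y. We call them the *bars of the pair*. Two disjoint edges xy and x′y′ of this graph are *independent* if xy′ and x′y are nonedges.

**Lemma 9.** No bar has two independent edges. Hence each of Xᵢ and Yᵢ is a clique, has nested neighbourhoods in the other, and has a vertex complete to the other.

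If ℓ = 6, distinct bars are anticomplete. If ℓ = 5 and i ≠ j, then one of the pairs (Xᵢ,X_j) and (Yᵢ,Y_j) is complete and the other is anticomplete.

*Proof.* By (F2), N_Y(x) and N_X(y) are cliques for x ∈ X and y ∈ Y. Independent edges xy and x′y′ extend to a hole, using a and b as needed. So exactly ℓ−4 of the pairs xx′ and yy′ are nonadjacent.

If a connected bipartite graph has two independent edges, a shortest path between them extends to a path with at least five vertices. So suppose x y x′ y′ x″ is a path of the bipartite graph. Then yy′ is an edge, so ℓ = 5 and a x y y′ x″ is a hole. The vertex x′ is complete to it, a contradiction. The statements about distinct bars follow from the first paragraph, since each bar is connected. ∎

Let ∂a be the set of neighbours of a that have a neighbour outside N[a].

**Lemma 10.** Every t ∈ N[a]∖∂a has two nonadjacent neighbours in ∂a.

*Proof.* Take a hole containing t. If t = a, its two neighbours on the hole suffice. Otherwise N[t] ⊆ N[a], so a is not on the hole and has exactly three neighbours on it. Again the two neighbours of t lie in ∂a. ∎

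**Lemma 11.** Suppose ∂a is partitioned into *parts* L₁,…,L_s,Σ with the following properties.

- The Lᵢ are nonempty, pairwise anticomplete cliques, and Σ is a clique.
- Each vertex of Σ is complete or anticomplete to each Lᵢ, and is complete to at least one.
- Any two nonadjacent vertices of ∂a are joined by a path through G−N[a] whose interior has no neighbours in the parts not containing its ends.

Put L = ⋃Lᵢ and A = N[a]∖L. Then every vertex of A∖Σ has neighbours in two of the Lᵢ, and the Lᵢ can be ordered so that A is a canopy over them.

*Proof.* The path in the last hypothesis forms a hole with a, so it has length ℓ−2. Hence:

(∗) A path in N[a] whose ends are nonadjacent and lie in two parts, and whose interior avoids those two parts, has length two.

Write σ(t) = N_L(t). By Lemma 10, each t ∈ A∖Σ has neighbours in two of the Lᵢ, or has nonadjacent neighbours x ∈ Lᵢ and α ∈ Σ. In the latter case take x′ ∈ σ(α), so x′ ∉ Lᵢ. By (∗), x t α x′ is not a path, so t is adjacent to x′. This proves the first assertion.

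Let t,t′ ∈ A be adjacent. If x ∈ σ(t)∖σ(t′) and x′ ∈ σ(t′)∖σ(t), then x t t′ x′ is a 4-hole or violates (∗). So σ(t) and σ(t′) are nested.

Let t,t′ be nonadjacent with a common neighbour x ∈ Lᵢ. We may assume t ∉ Σ. Take x₁ ∈ σ(t)∖Lᵢ, which is not adjacent to t′ by (F2). If t′ ∈ Σ, then x₁ t x t′ violates (∗). Otherwise take x₂ ∈ σ(t′)∖Lᵢ. Then x₁ t x t′ x₂ is a hole in N(a) or violates (∗). So nonadjacent vertices of A have disjoint sets σ.

Finally, suppose x,x′ ∈ Lᵢ, with x ∈ σ(t)∖σ(t′) and x′ ∈ σ(t′)∖σ(t). Then t and t′ are nonadjacent and outside Σ. With x₁ and x₂ as before, x₁ t x x′ t′ x₂ is a hole in N(a) or violates (∗). So the sets σ(t)∩Lᵢ form a chain, which gives the required order. ∎

## 6. Wheel-free atoms for ℓ = 6

**Proposition 12.** Every wheel-free 6-holed atom G is 6-basic.

*Proof.* By Lemma 9, the number of bars of a pair is the largest number of three-edge paths between its vertices with pairwise anticomplete interiors. Let k ≥ 2 be the maximum over all pairs.

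Choose a pair (a,b) with k bars. If k = 2 and G contains a prism, require (a,b) to be a *corner pair*, meaning that a = a₁ and b = b₂ in some prism. Subject to these conditions, maximize |X∪Y|. Put

A₀ = N(a)∖X, B₀ = N(b)∖Y, R = G−(N[a]∪N[b]).

Then A₀ is anticomplete to N[b], and B₀ is anticomplete to N[a]. By Proposition 6(a), every component of R has neighbours in both N(a) and N(b).

**Step 1. No component of R has neighbours in two bars.**

Otherwise take a minimal path F = r₁…r_n in R with neighbours in two bars. By (F1), n ≥ 2. By minimality, we may assume that only r₁ has neighbours in bar 1, only r_n has neighbours in bar 2, and F has no neighbours in the other bars.

Choose bar edges x₁y₁ and x₂y₂ containing neighbours of F. Then F is a long ear of the hole Γ = a x₁ y₁ b y₂ x₂. By Lemma 4, up to symmetry one of the following holds:

- n = 2, and the neighbours of F in Γ are x₁ and y₂;
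- n = 3, and Γ∪F is a prism in which a and b are middle vertices.

In either case, a x₁ r₁…r_n y₂ b is a path of length at least five. A third bar would complete it to a hole that is too long, so k = 2. This excludes n = 2, since then (x₁,y₂) would have three bars.

Thus G contains a prism, and (a,b) is a corner pair. Bars are connected, so the hole containing a and b in the corner prism can be changed into Γ one bar vertex at a time. By Lemma 8(b), Γ lies in a prism in which a and b are not middle vertices. This contradicts Lemma 8(a).

**Step 2. R is anticomplete to X∪Y.**

Suppose a component D of R has a neighbour in bar 1. Nonadjacent neighbours of D in X₁ and Y₁ would give an a–b path of length at least four, and hence a hole that is too long, using bar 2. So N(D)∩(X₁∪Y₁) is a clique.

By (F3) and symmetry, D has a neighbour in A₀. If D has no neighbour in Y₁, it has neighbours in both X₁ and B₀. So, by symmetry again, we may assume that D has a neighbour α ∈ A₀ and a neighbour in Y₁.

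An α–b path through D∪Y₁ has length at least three. Any edge xy of another bar completes it to a hole, using a if α is not adjacent to x. Hence α is complete to X∖X₁, and the path is α r y′ b with r ∈ D and y′ ∈ Y₁.

Suppose x ∈ X₁ is not adjacent to α, and let y ∈ Y₁ be a neighbour of x. As there are no 4- or 5-holes, a α r y′ y x is a hole. A vertex of X₁ complete to Y₁ has four neighbours on it, a contradiction.

So α is complete to X. The pair (α,b) has at least k bars, and they contain X∪Y∪{r}. By Lemma 8(b), it is a corner pair if (a,b) is. This contradicts our choice.

**Step 3. The structure of R.**

Let L be a path through R from α ∈ A₀ to β ∈ B₀. Each bar edge xy completes L to a hole, using a and b as needed. So L has length at most three. If its length is three, then α is complete to X and β is complete to Y, so (α,β) has more than k bars. Thus L has length two, and exactly one of αx and βy is an edge.

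Since bars are connected, α is complete or anticomplete to each Xᵢ, and β is complete or anticomplete to each Yᵢ. The sets J(α) and J(β) of bars in which they have neighbours are complementary. Both are nonempty: if J(α) = ∅, for example, then (a,β) has more than k bars.

Put P = N(R)∩A₀ and Q = N(R)∩B₀. Suppose α,α′ ∈ P are nonadjacent. They have respective neighbours c,c′ ∈ R, each with a neighbour in B₀. As there are no 4- or 5-holes, c α a α′ c′ is a path. Closing it through B₀∪{b} shows that c and c′ have a common neighbour β ∈ B₀.

Hence J(α) = J(α′), and this set has size one by (F2). The k−1 other bars, together with a α c β and a α′ c′ β, give k+1 bars for (a,β), a contradiction. So P is a clique, and likewise Q.

If R ≠ ∅, apply Lemma 5 to G, (P,Q,∅) and R. The components M_j of R are cliques, and each of their vertices has neighbours in both P and Q. Neighbourhoods in P∪Q are nested within each M_j and disjoint for different j. Order M_j by decreasing neighbourhood, and put A_j = N_P(M_j) and B_j = N_Q(M_j).

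**Step 4. The canopies and the tree.**

Apply Lemma 11 to a, with parts X₁,…,X_k and Σ = P. The required paths are x y b y′ x′ and, for α ∈ P, x y β c α. Thus A = N[a]∖X is a canopy. Similarly B = N[b]∖Y is a canopy.

We check that one order of Xᵢ serves for both the canopy and the bar. Otherwise there is a path t x x′ y with t ∈ A, x,x′ ∈ Xᵢ and y ∈ Yᵢ. Then t ∉ P, so t has a neighbour x″ in another bar. A bar edge x″y″ gives the 7-hole t x x′ y b y″ x″. The same argument applies to Yᵢ.

The sets J(α), for α ∈ P, are nested, because P is a clique of the canopy. Renumber the bars so that these sets are initial intervals. This defines the integers e_j.

The families (J(t) : t ∈ A) and (J(t) : t ∈ B) are laminar. Suppose their joint incidence graph with {1,…,k} has a hole of length 2r ≥ 6. The r sets on this hole are pairwise incomparable. So they come alternately from A and B, and those from the same canopy are disjoint. Replacing each index i by the edge between the first vertices of Xᵢ and Yᵢ gives a hole of G of length 3r, a contradiction. Now (T2) supplies the tree. ∎

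## 7. Wheel-free atoms for ℓ = 5

**Proposition 13.** Every wheel-free 5-holed atom G is 5-basic.

*Proof.* The *hull* of a set is obtained by repeatedly adding a vertex that has two nonadjacent neighbours in the current set. Call a pair *generating* if the hull of U(a,b) is G.

The set U(a,b) is an atom, because it is a union of holes sharing two nonadjacent vertices. So is every set obtained from it by such additions.

**Step 1. There is a generating pair.**

Choose a pair whose hull K is maximal, and suppose K ≠ G. Then K has an ear, necessarily a long one, say pq. Use the notation of Lemma 7.

The sets P(m), for m in M₁ or in some M_j with j a P-index, form a chain by Lemma 5(a). Choose a′ in all of them. Choose b′ ∈ Q symmetrically.

For each c ∈ M₁, the cycle a′ p q b′ c is a hole. If j is a P-index, m ∈ M_j and w ∈ Q(m), then a′ m w b′ c is a hole. The same argument applies to Q-indices. So U(a′,b′) contains M∪{p,q}.

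Every vertex of K−M is an apex or belongs to a base. In either case it has two nonadjacent neighbours in M∪{p,q}. Thus the hull of U(a′,b′) properly contains K, a contradiction.

**Step 2. The sets T and S.**

Choose a generating pair (a,b) whose number n of bars is maximum. Subject to this, maximize the size of U = U(a,b).

Consider v ∉ U. It is not adjacent to both a and b. If it is adjacent to a, it has no neighbour in Y, since otherwise v ∈ X. The symmetric statement holds for b.

If v is adjacent to neither a nor b, then N_U(v) is a clique. Otherwise, by (F2), v has nonadjacent neighbours x ∈ X and y ∈ Y, and a x v y b c is a 6-hole for c ∈ C.

So the vertices outside U with two nonadjacent neighbours in U split into sets T ⊆ N(a) and S ⊆ N(b). Each vertex of T has a neighbour in X, and each vertex of S has a neighbour in Y. We record two facts. The first has a symmetric version for S.

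**(1)** *If t ∈ T has neighbours in C and in Xᵢ, then t has a neighbour in Xᵢ complete to Yᵢ. Moreover, t is complete to every X_j that is complete to Xᵢ.*

Let c ∈ C and x ∈ Xᵢ be neighbours of t. Suppose x′ ∈ X is adjacent to x and has a neighbour y′ ∈ Y not adjacent to x. Then t is adjacent to x′, since otherwise c t x x′ y′ b is a 6-hole. Both assertions follow.

**(2)** *If t ∈ T and s ∈ S both have neighbours in C, there is a bar edge xy such that tx and sy are edges.*

By (1) and Lemma 9, t and s have neighbours in a common bar. Now use the first assertion of (1).

It follows that T is anticomplete to S. Indeed, the ends of an edge ts would be complete to C, since t ∉ X, and (2) would then give a 4-hole.

**Step 3. G = U∪T∪S.**

Suppose not. As the pair is generating, some other vertex v has two nonadjacent neighbours in U∪T∪S. Note that N_U(v) is a clique.

*Case 1: v is adjacent to a or b, say to a.*

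If v has no neighbour in S, apply Lemma 10 to the atom U∪T∪S∪{v}, in which ∂a = C∪X. This gives v ∈ T, a contradiction.

So v has a neighbour β ∈ S. Since v ∉ X, both v and β are complete to C. Hence v is anticomplete to X∪Y. For each bar edge xy, the cycle a v β b y x has a chord, which must be βy.

Thus U(a,β) contains (U∖{b})∪{β,v}. The pair (a,β) has at least n bars. It is generating, because b lies in its hull. This contradicts our choice.

We may now assume that v is adjacent to neither a nor b. Its neighbours in N(a) form a clique, as do its neighbours in N(b). So it has nonadjacent neighbours α ∈ T∪X and β ∈ S∪Y.

*Case 2: both α and β have neighbours in C.*

Then α ∈ T and β ∈ S, and (2) gives a path α x y β. Closing it through C shows that α and β have a common neighbour c ∈ C. By (F2), v is adjacent to c, so v is anticomplete to X∪Y.

Every bar edge completes α v β to a hole, using a and b as needed. So α is complete to X and β is complete to Y.

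If some c′ ∈ C were not adjacent to α, then α v β c′ a or α v β b c′ a would be a hole with c complete to it. Hence α is complete to C, and so is β. Thus U(α,β) contains (U∖{a,b})∪{α,β,v}. As in Case 1, this contradicts our choice.

*Case 3: one of α and β, say β, is anticomplete to C.*

Then v is anticomplete to C. For each c ∈ C, the cycle a α v β b c has a chord, so α is complete to C. In particular α ∈ T, and α v β b c is a hole.

If α is complete to X, then U(α,b) contains (U∖{a})∪{α,v}, a contradiction as before. So let x ∈ Xᵢ be a non-neighbour of α. Close the path v α a x through {β,b}∪Y. This shows that v and x have a common neighbour y′ ∈ Yᵢ.

If α had a neighbour in Xᵢ, then by (1) it would have one complete to Yᵢ. That vertex would have four neighbours on the hole a α v y′ x. So α is anticomplete to Xᵢ.

Suppose some X_j is complete to Xᵢ. By (1), α is anticomplete to X_j, so the argument above gives v a neighbour in Y_j. But Y_j is anticomplete to Yᵢ, and N_U(v) is a clique. Hence, for all j ≠ i, the set X_j is anticomplete to Xᵢ and Y_j is complete to Yᵢ.

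Consider the following paths:

- a x_j y_j y′, for each edge x_jy_j of a bar j ≠ i;
- a c b y′, for each c ∈ C;
- a α v y′.

Each forms a hole with x. Their middle edges include n+1 pairwise independent edges, so (a,y′) has at least n+1 bars.

The set U(a,y′) contains all of U outside bar i. Its hull contains a vertex x* ∈ Xᵢ complete to Yᵢ, as a common neighbour of a and y′. The hull then contains Yᵢ, using x* and b, and then Xᵢ, using a and Yᵢ. So (a,y′) is generating, a contradiction. This completes Step 3.

**Step 4. G is basic.**

Form a graph on {1,…,n} by joining i and j when Xᵢ is complete to X_j. Choose an edge xᵢyᵢ in each bar. An induced C₄ or 2K₂ in this graph gives a 4-hole in X or Y. A path 1 2 3 4 gives the 6-hole x₁ x₂ x₃ x₄ y₄ y₁.

By (T1), we can therefore number the bars so that each i < n is adjacent to all later indices or to none. Put i in J_A in the first case and in J_B in the second.

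We have ∂a = C∪X. Apply Lemma 11 with Σ = ⋃{Xᵢ : i ∈ J_A}, the other parts being C and the remaining Xᵢ. The required paths are x y y′ x′ and c b y x. This gives the canopy A, with the prescribed sets σ on Σ. The canopy B is obtained symmetrically.

It remains to check that the orders can be chosen consistently.

- A conflict on Xᵢ gives a path t x x′ y with t ∈ A∖Σ, x,x′ ∈ Xᵢ, y ∈ Yᵢ and i ∉ J_A. By Lemma 11, t has a neighbour x″ in another clique under A. Put y″ = b if x″ ∈ C, and otherwise let x″y″ be a bar edge. Then t x x′ y y″ x″ is a 6-hole. The sets Yᵢ are symmetric.
- A conflict on C gives a path t c c′ s with t ∈ T, c,c′ ∈ C and s ∈ S. By (2), it extends to a 6-hole.

So there are no conflicts, and G is 5-basic. ∎

## 8. Atoms containing a wheel

**Proposition 14.** Let G be an atom that contains a wheel and has no universal vertex. Then G is obtained by grafting an ℓ-strip onto an ℓ-holed graph with fewer vertices.

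*Proof.* Choose a hole for which the set Z of vertices complete to it is maximal and nonempty. By (F2), Z is a clique. Let K be a maximal atom that contains this hole and is disjoint from and complete to Z. By the choice of Z, the atom K is wheel-free.

Put O = G−(K∪Z). This set is nonempty, since G has no universal vertex. By (F2) and the maximality of K, each vertex of O has a clique neighbourhood in K. From now on, "ear" means an ear of K contained in O. By (F3) an ear exists, and all ears are long.

Let F be an ear. By maximality, some z ∈ Z is not complete to F. Apply (F1) to the hole formed by F and a link. It shows that F is full and that every such z is anticomplete to F. Thus Lemma 7 applies to F. Write P_F, Q_F and M_F for its sets.

**Step 1. M_F is the same for all ears F.**

Every vertex of K lies on a hole of K. So otherwise there are ears F and F′ and a hole Γ ⊆ K with Γ∩M_F ≠ Γ∩M_{F′}. If ℓ = 6, then Γ∪F and Γ∪F′ are prisms by Lemma 7(b), contradicting Lemma 8(a).

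Let ℓ = 5. The apexes of Γ for F and F′ are different. Using Lemma 7(b), replace them in turn, if necessary, so that each has a neighbour in its own ear. The positions of M_F and M_{F′} on the hole do not change, because every hole has exactly two vertices in each set.

Write Γ = v₀…v₄, F = pq and F′ = p′q′. We may assume that N_Γ(p) = {v₀} and N_Γ(q) = {v₂,v₃}. Up to symmetry there are two cases.

*Suppose N_Γ(p′) = {v₁} and N_Γ(q′) = {v₃,v₄}.* An edge pp′, pq′ or qp′ gives a 4-hole. An edge qq′ gives the 6-hole q q′ v₄ v₀ v₁ v₂. So p v₀ v₁ p′ q′ v₃ q is a 7-hole, a contradiction.

*Suppose N_Γ(p′) = {v₂} and N_Γ(q′) = {v₄,v₀}.* An edge pp′ gives the 6-hole p v₀ v₄ v₃ v₂ p′, and an edge qq′ gives a 4-hole. The cycle p q v₂ p′ q′ v₀ has a chord, which by symmetry is pq′. By (F2), some z ∈ Z is adjacent to neither p nor q′. It is then anticomplete to both ears, and z v₄ q′ p q v₂ is a 6-hole, a contradiction.

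Write M for this common set, and A and B for the components of K−M. Label each ear so that P_F ⊆ A and Q_F ⊆ B.

**Step 2. Possibly after exchanging A and B, all Q_F equal one maximal clique Q of K.**

If ℓ = 6, Lemma 5 gives P_F = A and Q_F = B. Both are maximal cliques, because M has at least two components.

Let ℓ = 5. Apply Lemma 7(c) to one ear. By symmetry, assume that k is a P-index. Choose w ∈ Q(m) and w′ ∈ Q(m′), where m ∈ M_k and m′ ∈ M₁. Then ww′ is the base of a hole, so w,w′ ∈ Q_F for every ear F.

The set N_M(w) ⊆ M_k is a clique. By Lemma 5(c), w therefore has no neighbour in B∖Q_F. So Q_F = N[w]∩B for every F. A vertex of K outside this clique and complete to it would lie in M_k and be adjacent to w′, which is impossible. This proves Step 2.

Let O_Q be the set of vertices of O complete to Q. They have no other neighbours in K, and every ear has an end in O_Q.

Let D be a component of O−O_Q. It contains no ear, so N_K(D) is a clique. By (F3), D has a neighbour q_D ∈ O_Q. Also N_K(D) ⊄ Q. Otherwise, choose w ∈ Q with a non-neighbour in D. Then N(D) ⊆ N[w], so G−N[w] is disconnected, contrary to Proposition 6(a).

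Hence D∪{q_D} contains an ear F_D with end q_D, and P_{F_D} ⊆ N_K(D). In particular, N_K(D) ⊆ A∪M.

**Step 3. Π = N_K(O−O_Q) is a clique.**

If ℓ = 6, every N_K(D) equals the maximal clique A. Let ℓ = 5, and suppose x ∈ N_K(D) and x′ ∈ N_K(D′) are nonadjacent. Then D ≠ D′, the vertex x has no neighbour in D′, and x′ has none in D. Write F_D = pq and F_{D′} = p′q′, with q,q′ ∈ O_Q.

The vertices q and q′ are equal or adjacent. Otherwise a q–q′ path through A∪{p,p′} forms a hole with a vertex of Q, so it has length three. This would force p and p′ to be adjacent.

By (F2), some z ∈ Z is adjacent to neither q nor q′. Take an x–x′ path through D∪D′∪{q,q′}. It contains q or q′, say q. Every neighbour of z on this path has a non-neighbour in Q, so by (F2) it is not adjacent to q. The subpath between consecutive neighbours of z that contains q therefore has length at least four. With z, it gives a hole of length at least six. This proves Step 3.

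Put P = Π∩A and W = Π∩M. Every P_F lies in P. Thus P is nonempty and contains every base in A. The only vertices of K with neighbours in O are those of Π∪Q, and each vertex of O is complete or anticomplete to Q.

**Step 4. Paths through O.**

*Let L be a path through O from x ∈ Π to a nonadjacent vertex of Q. Its length is ℓ−2 if x ∈ P, and ℓ−1 if x ∈ W.*

If x ∈ W, replacing the last vertex of L by a neighbour of x in Q gives a hole. This proves the second assertion.

Let x ∈ P, and take a hole of K containing x. If x is its apex, one of the two neighbours of x on it lies outside the clique Π. If x lies in a base, the hole contains a path m x x′ m′ with x′ ∈ P, and so m ∉ Π. In either case x has a neighbour m ∈ M∖Π. Replace the last vertex of L by a neighbour of m in Q, and add m. This gives a hole and proves the first assertion.

Every x ∈ P is the end of such a path L. Its interior has ℓ−3 vertices and contains an ear, so it is an ear. Hence P is the union of the sets P_F.

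It follows that each link in K for (P,Q,∅) is a link for some ear, and so has length two. Attach a new path p₁…p_{ℓ−3} to P and Q as in the definition of a strip. Each new hole consists of this path and a link, so the resulting graph is an ℓ-holed atom. It is wheel-free, because no vertex is complete to the new path and each new vertex has a clique neighbourhood in K. By Proposition 12 or 13 it is basic. So (K,P,Q) is an ℓ-strip.

**Step 5. The smaller graph.**

By Lemma 5(a), some q ∈ Q is complete to W. Obtain H from the subgraph of G induced by P∪W∪Z∪O∪{q} by adding a vertex r with neighbourhood P∪W∪Z∪{q}.

A hole containing r consists of r and a path through O from P to q. By Step 4, H is ℓ-holed. A hole of K has at least ℓ−3 ≥ 2 vertices outside Π∪{q}, so |H| < |G|. It remains to verify (G1)–(G4).

**Step 6. The grafting conditions.**

Let x and t be as in (G1), (G2) or (G4), and suppose v ∈ O(x)∖O(t). We first find a path in O∖N(t) from v to O_Q.

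- If t ∈ K∖Π, then t has no neighbour in O. Use the component D containing v, together with q_D.
- If t ∈ Π, Proposition 6(a) gives a path in G−N[t] from v to K. It avoids Z∪Π, so it reaches K from O_Q.
- If t ∈ Z, then G−N[t] is a connected subset of O. It contains v and, by the hypothesis of (G4), a vertex of O_Q.

Next we find a path L from x to a vertex w ∈ Q whose second vertex is t and whose other interior vertices have no neighbours in O.

In case (G4), take x t w, where w ∈ Q is a non-neighbour of x. In cases (G1) and (G2), the graph K−N[x] is connected by Proposition 6(a). It avoids Π, and it contains both a neighbour of t and a vertex of Q. Continue from t along a shortest path to Q in this graph.

The length of L is at least two, and at least three in case (G1). There is also an x–w path L′ through O∖N(t). Then L∪L′ is a hole, and by Step 4 its length is at least ℓ+1. This contradiction proves (G1), (G2) and (G4).

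Finally, let x ∈ W and t ∈ P. Suppose N_K[t] ⊆ N_K[x]. By (F1), replacing t by x in a hole of K containing t gives a hole. It has three vertices in M, contrary to Lemma 7(b). So (G3) follows from (G2), and G is the graft of K onto H. ∎

A non-null graph with no clique cutset and no universal vertex is an atom. Propositions 12, 13 and 14 therefore prove Theorem 1(b). ∎
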